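\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Var}{Var}

\title[Duality and sharp phase transition for a BARW]{Duality, sharp phase transition and complete convergence for a branching annihilating random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

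\begin{abstract}
We consider the branching annihilating random walk on $\Z^d$ studied by Birkner, Callegaro, \v{C}ern\'y, Gantert and Oswald, with Poisson offspring of mean $\mu$ and dispersal range $R$. The process is not attractive, and survival and convergence were known only for large $R$, away from the critical point. We show that for $\mu\le2$ the process is linear modulo two. This gives an exact duality and correlation inequalities of Griffiths type. We deduce that the onset of survival is a sharp and continuous phase transition. Up to an explicit value $\mu_*\in(3/2,2)$ the survival probability is monotone in $\mu$. Extinction is exponentially fast below the critical value, the critical process dies out, and the survival probability grows at least linearly above it. We also prove complete convergence for all $\mu\le 2$. These results hold in every dimension and for every range.
\end{abstract}

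\maketitle
\tableofcontents

\section{Introduction}

For oriented percolation and the contact process, the passage from extinction to survival is understood qualitatively in every dimension. There is a single critical value. Below it the population disappears exponentially fast, at the critical value it still dies out, and above it the process converges, when it survives, to a unique non-trivial equilibrium. We refer to \cite{Lig99} for this theory. Its starting point is attractiveness: additional particles can only help.

In populations that compete for resources, additional particles can do harm. The usual tool is then a comparison with very supercritical oriented percolation. It proves survival and convergence when some parameter is extreme, but gives no information near the transition. In general it is not even known whether survival can be lost again when the birth rate is increased slightly.

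Birkner, Callegaro, \v{C}ern\'y, Gantert and Oswald \cite{BCCGO} studied a basic model of this kind, a discrete-time branching annihilating random walk (BARW). They proved survival for each offspring mean $\mu>1$, and complete convergence for each $\mu\in(1,e^2)$, once the range is large enough depending on $\mu$. They asked whether the model has a useful duality \cite[Section~1.3]{BCCGO}, and their first open question is whether its phase transition is sharp \cite[Section~7]{BCCGO}. We give a duality for $\mu\le2$ and use it to prove all the statements of the first paragraph for the transition at which survival sets in. No parameter needs to be large.

We now define the model. Fix $d,R\in\N$. Let $\|\cdot\|$ be the sup-norm, and put
\[
\Lambda_m=\{x\in\Z^d:\|x\|\le m\},\qquad B(x)=x+\Lambda_R,\qquad N=(2R+1)^d .
\]
We identify a configuration in $\{0,1\}^{\Z^d}$ with its set of occupied sites. In one time step, each particle $x\in\eta_n$ is replaced by a Poisson number of children with mean $\mu>0$, placed independently and uniformly in $B(x)$. The new configuration $\eta_{n+1}$ consists of the sites that receive exactly one child. Equivalently, given $\eta_n$, the sites $y$ belong to $\eta_{n+1}$ independently with probabilities
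\begin{equation}\label{eq:f}
f_y(\eta_n):=f\big(|\eta_n\cap B(y)|\big),\qquad\text{where}\quad f(k)=\frac{\mu k}{N}\,q^k,\quad q=e^{-\mu/N}.
\end{equation}
Note that $f\le 1/e$. Survival requires $\mu q\ge1$ \cite[Theorem~1.1]{BCCGO}. This forces $\mu\ge N/(N-1)$ and hence $f(N)<f(N-1)$. So the process is not attractive at any parameter at which it can survive.

We write $\eta^\xi$ for the process started from $\xi$, and $\eta^x$ if $\xi=\{x\}$. Let $\cS$ be the event that the configuration is non-empty at all times, and let $\vartheta(\mu)$ be its probability for $\eta^0$.

\subsection{Main results}

\paragraph{\bf Duality.}
A site receiving three children stays empty, so the definition of the BARW has no evident connection with parity. Nevertheless the process has a representation that is linear modulo two. Put $\chi_A(\xi)=(-1)^{|A\cap\xi|}$ whenever $A$ or $\xi$ is finite. With $r=(1-q)/2$, define
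\begin{equation}\label{eq:c}
c_k=\ind_{\{k=0\}}+\frac{\mu q}{N}\,r^{k-1}(1-r)^{N-k-1}(k-Nr),\qquad 0\le k\le N .
\end{equation}

\begin{theorem}\label{thm:dual}
Let $\mu\le2$. Then all $c_k$ are positive and $\sum_k\binom Nk c_k=1$. Let $S_{y,n}\subseteq B(y)$, $y\in\Z^d$, $n\ge1$, be independent random sets with $\P(S_{y,n}=S)=c_{|S|}$. Then
\begin{equation}\label{eq:linear}
\eta_n(y)=|\eta_{n-1}\cap S_{y,n}|\bmod 2
\end{equation}
defines the BARW. Define $\hat\eta_n$ as the symmetric difference of the sets $S_{x,n}$, $x\in\hat\eta_{n-1}$. Then, whenever $A$ or $\xi$ is finite,
\begin{equation}\label{eq:dual}
\E\big[\chi_A(\eta^\xi_n)\big]=\E\big[\chi_\xi(\hat\eta^A_n)\big],\qquad n\ge0 .
\end{equation}
\end{theorem}

For finite $A$ let $\hat\vartheta_A(\mu)$ be the survival probability of $\hat\eta^A$, and put $\hat\vartheta=\hat\vartheta_{\{0\}}$.

\medskip
\paragraph{\bf Extinction and survival.}
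Set
\[
\mu_*=N\log(1+2/N),\qquad \mu_c=\sup\{\mu\in(0,\mu_*]:\vartheta(\mu)=0\}.
\]
We have $\max\{3/2,\,2-2/N\}<\mu_*<2$ and $1<\mu_c\le\mu_*$. If there is no survival up to $\mu_*$, then $\mu_c=\mu_*$.

\begin{theorem}\label{thm:sharp}
For all $d,R\in\N$, the function $\vartheta$ is continuous on $(0,2]$ and non-decreasing on $(0,\mu_*]$. Moreover:
\begin{enumerate}
\item[(a)] If $\mu<\mu_c$, there are $c,C\in(0,\infty)$ such that for all $n$, $x$ and $\xi$,
\[
\P(x\in\eta_n^\xi)\le Ce^{-cn},\qquad \P(\eta^\xi_n\ne\emptyset)\le C|\xi|e^{-cn}.
\]
\item[(b)] If $\mu=\mu_c$, the process dies out a.s.\ from every finite initial condition, and converges in law to the empty configuration from every initial condition.
\item[(c)] There is $c=c(d,R)>0$ such that $\vartheta(\mu)\ge c(\mu-\mu_c)$ for $\mu\in[\mu_c,\mu_*]$.
\end{enumerate}
\end{theorem}

Combined with the survival proof of \cite{BCCGO}, this determines the survival region on any bounded set of offspring means when the range is large.

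\begin{corollary}\label{cor:large}
Fix $d\in\N$ and $\bar\mu\ge2$. For all sufficiently large $R$,
\[
\{\mu\in(0,\bar\mu]:\vartheta(\mu)>0\}=(\mu_c,\bar\mu].
\]
Furthermore $\mu_c\to1$ as $R\to\infty$.
\end{corollary}

\paragraph{\bf Invariant measures and complete convergence.}

\begin{theorem}\label{thm:cc}
Let $d,R\in\N$ and $\mu\le2$. There is a translation invariant stationary distribution $\nu$, determined by
\begin{equation}\label{eq:nu}
\int\chi_A\,d\nu=1-\hat\vartheta_A(\mu),\qquad A\text{ finite},
\end{equation}
such that for every initial condition $\xi$, in the sense of weak convergence,
\begin{equation}\label{eq:cc}
\P(\eta^\xi_n\in\cdot\,)\longrightarrow \P_\xi(\cS^c)\,\delta_\emptyset+\P_\xi(\cS)\,\nu .
\end{equation}
If $\vartheta(\mu)=0$, then $\nu=\delta_\emptyset$. If $\vartheta(\mu)>0$, then $\nu(\{\emptyset\})=0$, and a.s.\ on $\cS$ every site is occupied infinitely often. The density $\hat\vartheta(\mu)/2$ of $\nu$ is continuous on $(0,2]$.
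\end{theorem}

In particular, every stationary distribution is a mixture of $\delta_\emptyset$ and $\nu$. Global survival from a single particle, local survival and the existence of a non-trivial equilibrium are all equivalent.

\begin{remark}\label{rem:limits}
The model has a second transition, because it dies out again when $\mu$ is large \cite[Theorem~1.1]{BCCGO}. We prove nothing about that transition. Hence we do not show that the whole survival region is an interval. The restriction on $\mu$ is intrinsic to the method: the $c_k$ are Fourier coefficients of $1-2f$ and are thus uniquely determined, and $c_1<0$ as soon as $N(1-e^{-\mu/N})>2$.
\end{remark}

\subsection{Ideas of the proofs and possible generalisations}

Linearity alone does not provide any monotonicity. We use it together with the bound $f<1/2$. Under a product measure with densities $p_y\le1/2$, the expectation of $\chi_A$ is $\prod_{y\in A}(1-2p_y)$. This is non-negative and decreases in every $p_y$, although $\chi_A$ itself oscillates. Theorem~\ref{thm:dual} implies that the dynamics preserves mixtures of the $\chi_A$, and extinction probabilities and Laplace functionals are such mixtures. For these observables we obtain substitutes for attractiveness and for the Harris inequality.

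Monotonicity in $\mu$ needs a further argument, since $f(k)$ is not monotone in $\mu$. Sharpness follows from an inequality of Aizenman--Barsky type. The BK inequality is not available, and we derive it from a variance bound instead. Finally, the comparison inequalities suffice for a version of the Bezuidenhout--Grimmett construction, which we carry out for the process and its dual at the same time.

Outside Lemma~\ref{lem:deriv}, only three features of the rule matter:
\begin{itemize}
\item $f(0)=0$ and $0<f(k)<1/2$ for $k\ge1$;
\item the Fourier coefficients of $g=1-2f$ are positive;
\item $g(a+b)\ge g(a)g(b)$.
\end{itemize}
These are inherited by the rules $\lambda f$, $\lambda\in(0,1]$, and the analogue of Lemma~\ref{lem:deriv} for the parameter $\lambda$ is trivial. So the same proofs, with other constants, give a sharp and continuous transition in $\lambda$ for any rule with these features.

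\subsection{Discussion of related results}

The mean-field version of the model was studied by Perl, Sen and Yadin \cite{PSY}. On the lattice, \cite{BCCGO} was followed by work on ancestral lineages \cite{Osw} and on the spreading speed in one dimension \cite{BCC}, again for large $R$. Block constructions for related regulated populations appear in \cite{BD}.

Systems that are linear modulo two are called cancellative, and their duality is classical \cite{Gri79}. The idea of recognising a nonlinear rule as cancellative by expanding it in parities goes back at least to Cox and Durrett \cite{CD}. Duality has been combined with block arguments to prove convergence theorems in \cite{BDD,CP}, and Section~\ref{sec:cc} follows that scheme. For the branching annihilating systems of Bramson and Gray \cite{BGray85} and of Bramson, Ding and Durrett \cite{BDD}, survival and extinction were proved at opposite ends of the parameter range. Latz and Swart \cite{LS} describe uniqueness of the critical value in the latter model as a long-standing open problem. Our results do not cover these continuous-time models.

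Some annihilating systems are exact thinnings of attractive ones, see \cite{SL,AS}, and \cite{KKST} for the Domany--Kinzel automaton. We use no such reduction. Closer in spirit is recent work of G{\l}uchowski and Menz \cite{GM}, in which sign conditions on the coefficients of the rates replace monotonicity in proofs of convergence to equilibrium for spin systems. Our comparison inequalities are dynamical analogues of the inequalities of Griffiths, Kelly and Sherman \cite{Griffiths,KS}.

For percolation and the contact process, sharpness is due to \cite{Men,AB,BG91}, and extinction at criticality to Bezuidenhout and Grimmett \cite{BG90}. See \cite{BGray94} for attractive spin systems and \cite{CS} for recent results on additive systems. The ghost field used in Section~\ref{sec:sharp} comes from \cite{AB}. For other ways of obtaining sharpness from a ghost field, see Hutchcroft \cite{Hut}, who also starts from a variance-type inequality, and Vanneuville \cite{Van}. The geometry of Section~\ref{sec:block} is that of \cite{BG90}, in the form presented in \cite{Lig99}.

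\section{Preliminary results and tools}

Throughout, $g=1-2f$ and $g_y=1-2f_y$. Thus $1-2/e\le g\le1$.

\subsection{A linear graphical construction}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $k=|\xi\cap B(y)|$. For every real $r$,
\[
(1-2r)^k=\sum_{S\subseteq B(y)}r^{|S|}(1-r)^{N-|S|}\chi_S(\xi).
\]
Differentiate in $r$, set $r=(1-q)/2$, and multiply by $\mu q/N$. The left side becomes $-2f(k)$. Adding $1$ gives
\begin{equation}\label{eq:fourier}
g_y(\xi)=\sum_{S\subseteq B(y)}c_{|S|}\,\chi_S(\xi).
\end{equation}
Since $Nr<\mu/2\le1$, we have $c_k>0$ for $k\ge1$. Averaging \eqref{eq:fourier} over all $\xi\subseteq B(y)$ gives $c_0\ge1-2/e>0$. Taking $\xi=\emptyset$ shows that the coefficients sum to one.

By \eqref{eq:fourier}, $|\xi\cap S_{y,n}|$ is odd with probability $f_y(\xi)$, independently over $y$. So \eqref{eq:linear} is the BARW. Let $\Gamma_n$ be the matrix over $\Z/2\Z$ with entries $\Gamma_n(y,x)=\ind_{\{x\in S_{y,n}\}}$. Then $\eta_n^\xi=\Gamma_n\cdots\Gamma_1\xi$ and $\hat\eta^A_n=\Gamma_n^{\sf T}\cdots\Gamma_1^{\sf T}A$. The $\Gamma_i$ are i.i.d., so their order can be reversed, and \eqref{eq:dual} follows.
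\end{proof}

From now on $X$ stands for either $\eta$ or $\hat\eta$. For $\|x-y\|\le R$, call the edge from $(x,n-1)$ to $(y,n)$ \emph{open} if $x\in S_{y,n}$ in the case $X=\eta$, and if $y\in S_{x,n}$ in the case $X=\hat\eta$. In both cases $y\in X_n$ exactly when an odd number of open edges lead to $(y,n)$ from occupied points. The law of the edges is invariant under the symmetries of $\Z^d$. For $D\subseteq\Z^d$, the \emph{process killed outside $D$}, denoted by $X^{\xi,D}$, starts from $\xi$ and is intersected with $D$ after each step.

Linearity gives $X^\xi_n\subseteq\bigcup_{x\in\xi}X_n^x$. Consequently $m_n=\E|X^0_n|$ satisfies
\begin{equation}\label{eq:submult}
m_{n+k}\le m_nm_k,\qquad \P(x\in X_n^\xi)\le m_n,\qquad \P(X_n^\xi\neq\emptyset)\le|\xi|\,m_n .
\end{equation}
As $m_1=\mu q$, both processes die out exponentially fast for $\mu\le1$, and also for $\mu$ slightly above $1$. \emph{We therefore assume $\mu\in[1,2]$ in what follows.} In this range
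\begin{equation}\label{eq:flower}
f(k)\ge \frac{k}{e^2N},\qquad 0\le k\le N .
\end{equation}

Let $\kappa>0$ be the minimum of $c_k$ over $k$ and $\mu\in[1,2]$. The edges have the following \emph{finite energy} property: given all other edges, an edge takes each of its two states with probability at least $\kappa$. In particular, a finite configuration $\xi$ dies in one step with probability at least $\kappa^{N|\xi|}$. If $\xi\ne\emptyset$, it also becomes a singleton with positive probability. Hence the possibility of survival does not depend on the finite non-empty initial condition. By L\'evy's $0$--$1$ law,
\begin{equation}\label{eq:growth}
|X_n|\to\infty\quad\text{a.s.\ on }\cS .
\end{equation}
If $\xi$ is infinite, then a.s.\ $\eta_n^\xi$ is infinite for all $n$, by \eqref{eq:f}.

\subsection{Positive definite functions}

Let $\cC$ be the class of functions of a finite set $\xi$ that have the form
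\[
G(\xi)=\E[\chi_Y(\xi)]
\]
for some random, possibly infinite, set $Y\subseteq\Z^d$. We say that $Y$ \emph{represents} $G$. Its law is determined by $G$. The class $\cC$ is closed under mixtures and under $G\mapsto G(\cdot\cap D)$. It is closed under products, which correspond to symmetric differences of independent sets. It is also closed under pointwise limits, by compactness of the set of laws of $Y$. By \eqref{eq:fourier}, $g_y\in\cC$.

Let $\cM$ be the class of mixtures of the functions $\xi\mapsto\prod_{x\in\xi}u_x$ with $u\in[0,1]^{\Z^d}$. Such a product is represented by a set containing the sites $x$ independently with probabilities $(1-u_x)/2$, so $\cM\subseteq\cC$. Functions in $\cM$ are non-increasing, and $\cM$ is closed under products and under $G\mapsto G(\cdot\cap D)$.

If $Y$ represents $G$, the transition operators $P$ of $\eta$ and $\hat P$ of $\hat\eta$ act by
\begin{equation}\label{eq:P}
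PG(\xi)=\E\prod_{y\in Y}g_y(\xi),\qquad \hat PG(\xi)=\E\prod_{x\in\xi}g_x(Y).
\end{equation}
Therefore $P\cC\subseteq\cC$ and $\hat P\cC\subseteq\cM$. We write $P_X$ for the transition operator of $X$.

For a finitely supported $p:\Z^d\to[0,1]$, let $\E_p$ denote expectation when $\xi$ contains the sites $y$ independently with probabilities $p_y$. For $G\in\cC$ put
\begin{equation}\label{eq:Gbar}
\bar G(p):=\E_p[G(\xi)]=\E\prod_{y\in Y}(1-2p_y).
\end{equation}
Then $PG(\xi)=\bar G(\mathbf f(\xi))$, where $\mathbf f(\xi)=(f_y(\xi))_{y\in\Z^d}$.

\begin{lemma}\label{lem:basic}
Let $G,G'\in\cC$, and suppose that $p\le1/2$.
\begin{enumerate}
\item[(a)] $\bar G(p)$ is non-negative and non-increasing in each $p_z$. Moreover, $\E_p[\xi(z)G(\xi)]\le p_z\bar G(p)$.
\item[(b)] $\E_p[GG']\ge\E_p[G]\,\E_p[G']$.
\item[(c)] $|G(\xi\setminus\{x\})-G(\xi)|\le1-G(\{x\})$ for all $\xi$ and $x$.
\end{enumerate}
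\end{lemma}

\begin{proof}
By \eqref{eq:Gbar}, $\bar G(p)\ge0$, and $\bar G$ is an affine function of $p_z$ with non-positive slope. The expectation $\E_p[\xi(z)G(\xi)]$ equals $p_z$ times the value of this affine function at $1$. This proves (a). Part (b) follows from
\[
\prod_{Y\triangle Y'}(1-2p_y)\ge\prod_Y(1-2p_y)\prod_{Y'}(1-2p_y).
\]
The left side of (c) is at most $2\P(x\in Y)=1-G(\{x\})$.
\end{proof}

\begin{lemma}\label{lem:onestep}
We have $P(GG')\ge PG\cdot PG'$ for $G,G'\in\cC$, and $\hat P(GG')\ge\hat PG\cdot\hat PG'$ for $G,G'\in\cM$.
\end{lemma}

The first inequality is Lemma~\ref{lem:basic}(b) with $p=\mathbf f(\xi)$. The second is proved in Section~\ref{ss:dualgriffiths}.

\subsection{Comparison inequalities}

Put $\gamma=(eN)^{-2}$. For a finite set $A$, let $[A]$ be a random subset, independent of the edges, containing each point of $A$ independently with probability $\gamma$. For a finitely supported $h:\Z^d\times\{1,2,\dots\}\to[0,\infty)$, define
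\[
\cL^\xi_D(h)=\E\exp\Big(-\sum_{x,t}h(x,t)X_t^{\xi,D}(x)\Big).
\]
In $\cL_D^{[A]}(h)$ the expectation is also taken over $[A]$.

\begin{proposition}\label{prop:comp}
For both $X=\eta$ and $X=\hat\eta$:
\begin{enumerate}
\item[(a)] if $D\subseteq D'$, then $\cL^\xi_{D'}(h)\le\cL^\xi_D(h)$;
\item[(b)] if $\xi\supseteq A$, then $\cL_D^\xi(h)\le\cL_D^{[A]}(h)$;
\item[(c)] $\cL_D^{[A]}(h+h')\ge\cL_D^{[A]}(h)\,\cL_D^{[A]}(h')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only finitely many sites of $\xi$ matter, so assume that $\xi$ is finite. Let $h$ vanish after time $n$, and put $h(\cdot,0)=0$. Define $V_{n+1}\equiv1$ and
\begin{equation}\label{eq:value}
V_t(\xi)=e^{-\sum_{x\in\xi}h(x,t)}\;P_X\big[V_{t+1}(\cdot\cap D)\big](\xi),\qquad t=n,\dots,0 .
\end{equation}
Then $V_0(\xi)=\cL_D^\xi(h)$. All $V_t$ are non-negative. They lie in $\cC$, and in $\cM$ if $X=\hat\eta$.

(a) The expression $P_X[V(\cdot\cap D)](\xi)$ is non-increasing in $D$. For $X=\eta$ and $V\in\cC$ this holds because it equals $\bar V(\mathbf f(\xi)\ind_D)$. For $X=\hat\eta$ and $V\in\cM$ it holds because $V$ is non-increasing. The claim follows by backward induction in \eqref{eq:value}.

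(b) For $X=\hat\eta$, the function $V_0$ is non-increasing and $[A]\subseteq\xi$. For $X=\eta$, let $Y$ represent $V_1(\cdot\cap D)$, so that $V_0(\xi)=\E\prod_{y\in Y}g_y(\xi)$. For fixed $Y$, Lemma~\ref{lem:basic}(b) gives
\[
\E\prod_{y\in Y}g_y([A])\ge\prod_{y\in Y}\E\, g_y([A]).
\]
Each factor on the right is at least $g_y(\xi)$. Indeed, it equals $1$ if $B(y)$ misses $A$. Otherwise it is at least $1-2N\gamma$, and $1-2N\gamma\ge g_y(\xi)$ by \eqref{eq:flower}.

(c) Let $V_t$, $V_t'$ and $V_t''$ correspond to $h$, $h'$ and $h+h'$. Lemma~\ref{lem:onestep} and backward induction give $V_t''\ge V_tV_t'$. Now average $V_0''\ge V_0V_0'$ over $[A]$ using Lemma~\ref{lem:basic}(b).
\end{proof}

\subsection{Creating seeds}

Fix $m\in\N$. A \emph{seed} centred at $x$ is a fully occupied cube $x+\Lambda_m$. For $y\in x+\Lambda_m$, let $y'$ be obtained from $y$ by moving every coordinate that differs from that of $x$ one unit towards it. Let $E^m_{x,t}$ be the event that, for all $y\in x+\Lambda_m$ and $t<s\le t+m$, the edge from $(y',s-1)$ is the only open edge into $(y,s)$.

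On $E^m_{x,t}$, if $x$ is occupied at time $t$, then there is a seed centred at $x$ at time $t+m$. This holds whatever the rest of the configuration is, and also for the process killed outside any $D\supseteq x+\Lambda_m$. The event is determined by the sets $S_{y,s}$ with $y\in x+\Lambda_{m+R}$ and $t<s\le t+m$. Its probability $\alpha_m$ is at least $\kappa^{mN|\Lambda_m|}$.

\begin{lemma}\label{lem:seed}
For all $m$ and $\eps>0$ there is $K=K(m,\eps)$ with the following property. For all $\mu\in[1,2]$, all $\xi$ and $D$, and every finite $\Sigma\subseteq\Z^d\times\N_0$, the probability that $X^{\xi,D}$ occupies at least $K$ points of $\Sigma$, while $E^m_{x,t}$ fails at every occupied $(x,t)\in\Sigma$, is at most $\eps$.
\end{lemma}

\begin{proof}
Split $\Sigma$ into $J=m(2m+2R+1)^d$ classes according to residues modulo $2m+2R+1$ in space and modulo $m$ in time. Within one class, the events $E^m_{x,t}$ depend on disjoint families of the sets $S_{y,s}$. Conditioning successively in time shows that the product of the variables $(1-\ind_{E^m_{x,t}})/(1-\alpha_m)$ over the occupied points of a class has mean one. On the event in question, this product is at least $(1-\alpha_m)^{-K/J}$ for some class. By Markov's inequality the event has probability at most $J(1-\alpha_m)^{K/J}$.
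\end{proof}

\section{Monotonicity and sharpness: Proof of Theorem~\ref{thm:sharp}(a) and (c)}\label{sec:sharp}

In this section $\mu\in[1,\mu_*]$, and $\eta$ starts from $\{0\}$. We have
\begin{equation}\label{eq:df}
\partial_\mu f(k)=\frac{f(k)}{\mu}\Big(1-\frac{\mu k}N\Big),
\end{equation}
which can be negative. The next lemma, proved in Section~\ref{ss:deriv}, shows that it is positive on average against the weights that occur in Russo's formula.

\begin{lemma}\label{lem:deriv}
Let $\mu\le\mu_*$, $h\ge0$ and $Y\subseteq\Z^d$, and put $W(\xi)=e^{-h|\xi|}\prod_{z\in Y}g_z(\xi)$. If $p\le1/e$ is finitely supported, then for every $y$,
\[
\E_p\big[\partial_\mu f_y(\xi)\,W(\xi)\big]\ge\tfrac1{20}\,\E_p\big[f_y(\xi)\,W(\xi)\big].
\]
\end{lemma}

Fix a time horizon $n$. For $h>0$ put
\[
Z=\sum_{t=0}^n|\eta_t|,\qquad M(\mu,h)=1-\E e^{-hZ}.
\]

\begin{proposition}\label{prop:AB}
We have $\partial_\mu M\ge0$. There is $C=C(d,R)$ such that for all $n$ and $h\le1$,
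\begin{equation}\label{eq:AB}
2M(\mu,h)-M(\mu,2h)\le3M(\mu,h)^2+C\,M(\mu,h)\,\partial_\mu M(\mu,h).
\end{equation}
\end{proposition}

\begin{proof}
Write $M=M(\mu,h)$ and $w_t=\exp(-h\sum_{s\le t}|\eta_s|)$. Define $G_{n+1}\equiv1$ and
\[
G_t(\xi)=e^{-h|\xi|}PG_{t+1}(\xi)\in\cC,\qquad 0\le t\le n.
\]
With $\mathcal F_t=\sigma(\eta_0,\dots,\eta_t)$ we have $\E[e^{-hZ}\mid\mathcal F_t]=w_{t-1}G_t(\eta_t)$, where $w_{-1}=1$. Let $Y_{t+1}$ represent $G_{t+1}$, and set
\[
I_t(y,\xi)=-\frac{\partial\bar G_{t+1}}{\partial p_y}\big(\mathbf f(\xi)\big)=2\,\E\Big[\ind_{\{y\in Y_{t+1}\}}\prod_{z\in Y_{t+1}\setminus\{y\}}g_z(\xi)\Big]\ge0 .
\]

\emph{Step 1: the derivative.} Differentiating one transition at a time gives
\[
\partial_\mu M=\sum_{t=0}^n\sum_y\E\big[w_t\,\partial_\mu f_y(\eta_t)\,I_t(y,\eta_t)\big].
\]
For $t\ge1$, condition on $\mathcal F_{t-1}$. Then $\eta_t$ has a product law with densities at most $1/e$, and $w_tI_t(y,\eta_t)$ is a non-negative combination of weights $W(\eta_t)$ as in Lemma~\ref{lem:deriv}. For $t=0$ only $k\le1$ occurs in \eqref{eq:df}, and $\mu/N\le\log(5/3)$, so $\partial_\mu f_y\ge f_y/20$ pointwise. Hence
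\begin{equation}\label{eq:russo}
\partial_\mu M\ge\tfrac1{20}\,\mathcal I,\qquad\text{where}\quad \mathcal I:=\sum_{t=0}^n\sum_y\E\big[w_t\,f_y(\eta_t)\,I_t(y,\eta_t)\big]\ge0 .
\end{equation}

\emph{Step 2: the variance.} By the definition of $M$,
\begin{equation}\label{eq:var}
\Var(e^{-hZ})=2M(\mu,h)-M(\mu,2h)-M^2 .
\end{equation}
Decompose the variance into martingale increments, and apply the Efron--Stein inequality to the product law of $\eta_t$ given $\mathcal F_{t-1}$. This gives
\[
\Var(e^{-hZ})\le\sum_{t=1}^n\E\Big[w_{t-1}^2\sum_{x\in\eta_t}\big(G_t(\eta_t\setminus\{x\})-G_t(\eta_t)\big)^2\Big].
\]
By Lemma~\ref{lem:basic}(c), each difference is at most $1-G_t(\{x\})\le M$ in absolute value. Since $w_{t-1}\le1$, we obtain
\begin{equation}\label{eq:ES}
\Var(e^{-hZ})\le M\sum_{t=1}^n\E\Big[w_{t-1}\sum_{x\in\eta_t}\big|G_t(\eta_t\setminus\{x\})-G_t(\eta_t)\big|\Big].
\end{equation}

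\emph{Step 3: comparison of the two sums.} The differences in \eqref{eq:ES} have no fixed sign. We bound them by the non-negative influences one time step later. For $x\in\xi$,
\[
G_t(\xi\setminus\{x\})-G_t(\xi)=(e^h-1)G_t(\xi)+e^he^{-h|\xi|}\Big(\bar G_{t+1}\big(\mathbf f(\xi\setminus\{x\})\big)-\bar G_{t+1}\big(\mathbf f(\xi)\big)\Big).
\]
The vectors $\mathbf f(\xi\setminus\{x\})$ and $\mathbf f(\xi)$ differ only on $B(x)$. On the segment between them, $0\le1-2p_z\le g_z(\xi)/(1-2/e)$ for $z\in B(x)$. By the mean value theorem,
\[
\big|\bar G_{t+1}\big(\mathbf f(\xi\setminus\{x\})\big)-\bar G_{t+1}\big(\mathbf f(\xi)\big)\big|\le(1-2/e)^{-N}\sum_{y\in B(x)}I_t(y,\xi).
\]
When we sum over $x\in\xi$, the site $y$ is counted $|\xi\cap B(y)|\le e^2Nf_y(\xi)$ times, by \eqref{eq:flower}. Thus \eqref{eq:ES} yields
\[
\Var(e^{-hZ})\le M\Big((e^h-1)\,\E[Ze^{-hZ}]+e^3N(1-2/e)^{-N}\,\mathcal I\Big).
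\]
Since $e^h-1\le2h$ and $ue^{-u}\le1-e^{-u}$, the first term in the bracket is at most $2M$. Combining this with \eqref{eq:russo} and \eqref{eq:var} proves \eqref{eq:AB}.
\end{proof}

We now integrate \eqref{eq:AB}. Put $\rho_j(\mu)=M(\mu,2^{-j})>0$ and $b_j=2^j\rho_j$. Since $M(\mu,h)\le M(\mu,2h)\le2M(\mu,h)$, we have $b_{j-1}/b_j\in[1/2,1]$. Use $\log(1/s)\le2(1-s)$ for $s\in[1/2,1]$, and divide \eqref{eq:AB} by $\rho_j$. This gives
\[
\log b_j-\log b_{j-1}\le2-\frac{\rho_{j-1}}{\rho_j}\le3\rho_j+C\,\partial_\mu\rho_j .
\]
Sum over $j=1,\dots,k$, note that $b_0\le1$, and integrate over $[\mu_1,\mu_2]\subseteq[1,\mu_*]$. By monotonicity in $\mu$,
\begin{equation}\label{eq:integrated}
(\mu_2-\mu_1)\log b_k(\mu_1)\le(C+3)\sum_{j=1}^k\rho_j(\mu_2).
\end{equation}
Let $n\to\infty$. Then \eqref{eq:integrated} and the monotonicity of $M$ in $\mu$ hold with $Z=\sum_{t\ge0}|\eta_t|$. In this case $\rho_j(\mu)\to\vartheta(\mu)$ and $b_j(\mu)\to\E Z\in[1,\infty]$ as $j\to\infty$. In particular, $\vartheta$ is non-decreasing on $(0,\mu_*]$.

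To prove (a), let $1\le\mu<\mu_1<\mu_2<\mu_c$. Then $\vartheta(\mu_2)=0$, so \eqref{eq:integrated} gives $\log b_k(\mu_1)=o(k)$. Hence $\rho_k(\mu_1)=2^{-k+o(k)}$ is summable. A second application of \eqref{eq:integrated}, now on $[\mu,\mu_1]$, shows that $b_k(\mu)$ is bounded. Thus $\sum_nm_n=\E Z<\infty$ at $\mu$. So $m_n<1$ for some $n$, and (a) follows from \eqref{eq:submult}.

To prove (c), let $\mu_c<\mu_1<\mu_2\le\mu_*$. Then $\vartheta(\mu_1)>0$, so $k^{-1}\log b_k(\mu_1)\to\log2$. Dividing \eqref{eq:integrated} by $k$ and letting $k\to\infty$ gives
\[
\vartheta(\mu_2)\ge\frac{\log2}{C+3}\,(\mu_2-\mu_1).
\]
It remains to let $\mu_1\downarrow\mu_c$. \qed

\section{A block construction throughout the survival phase}\label{sec:block}

In this section $X$ is either $\eta$ or $\hat\eta$. Given integers $K\le L$, put $Q_z=Lz+\Lambda_L$ for $z\in\Z^d$. We call the block $z$ \emph{populated} in $\xi$ if $|\xi\cap Q_z|\ge K$.

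\begin{proposition}\label{prop:block}
Suppose that at $\mu_0\in[1,2]$ the process $X^0$ survives with positive probability, and let $\eps_0>0$. There are integers $K\le L$ and $T_\star$, and a neighbourhood of $\mu_0$ in $[1,2]$, such that the following holds for all $\mu$ in this neighbourhood. If $z_0$ is populated in $\xi$, then
\[
\P\big(z\text{ is populated in }X^\xi_{2kT_\star}\big)\ge1-\eps_0\qquad\text{for all }z\in\Z^d\text{ and }k\ge\max\{1,\|z-z_0\|\}.
\]
\end{proposition}

\subsection{A finite-size criterion}

We work at $\mu_0$ until the end of this subsection.

\begin{lemma}\label{lem:bigseed}
The probability that $X^{[\Lambda_m]}$ dies out tends to zero as $m\to\infty$.
\end{lemma}

\begin{proof}
For finite $\xi$, let $G(\xi)$ be the extinction probability of $X^\xi$. Since $\ind_{\{\emptyset\}}\in\cM$, we have $G=\lim_nP_X^n\ind_{\{\emptyset\}}\in\cC$. Let $Y$ represent $G$. Its law is translation invariant because $G$ is. The identity $G=P_XG$ and \eqref{eq:P} show that $G(\xi)\ge\P(Y=\emptyset)$ for every $\xi$. By L\'evy's $0$--$1$ law, $G(X^0_n)\to0$ a.s.\ on survival, so $\inf G=0$. Hence $Y$ is a.s.\ non-empty and, by translation invariance, a.s.\ infinite. Therefore
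\[
\E\,G([\Lambda_m])=\E(1-2\gamma)^{|Y\cap\Lambda_m|}\to0 .\qedhere
\]
\end{proof}

For $\sigma\in\{-1,1\}^d$ and $1\le i\le d$, define
\[
O_\sigma=\{x\in\Lambda_L:\sigma_jx_j\ge0\text{ for all }j\},\qquad F_{\sigma,i}=\{x\in O_\sigma:\sigma_ix_i>L-R\}.
\]
Let $X^L$ be the process started from $[\Lambda_m]$ and killed outside $\Lambda_L$.

\begin{lemma}\label{lem:finite}
For every $\eps>0$ there are positive integers $m,K,t_0,L,T$ with $K=K(m,\eps)$ as in Lemma~\ref{lem:seed}, $L\ge K+m+3R$ and $T>2(t_0+m)$, such that for all $\sigma$ and $i$,
\begin{align}
\E\exp\Big(-\frac1K|X^L_t\cap O_\sigma|\Big)&<\eps\qquad\text{for }t_0\le t<T,\label{eq:top}\\
\E\exp\Big(-\frac1K\sum_{t=1}^T|X^L_t\cap F_{\sigma,i}|\Big)&<\eps .\label{eq:side}
\end{align}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/2)$ with $(2\delta)^{1/(d2^{d+1})}<\eps$. Choose $m$ such that $X^\infty:=X^{[\Lambda_m]}$ dies out with probability less than $\delta$, and put $K=K(m,\eps)$. For $m+R<L\le\infty$, let $a_L(t)=\E e^{-|X^L_t|/K}$. By \eqref{eq:growth} there is $t_0\ge1$ such that $a_\infty(t)<\delta$ for all $t\ge t_0$. Define
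\[
T_L=\min\{t\ge t_0:a_L(t)>\sqrt{2\delta}\}.
\]
For finite $L$, the process $X^L$ dies out a.s., so $T_L<\infty$. Also $T_L\to\infty$, because $a_L(t)=a_\infty(t)$ when $L\ge m+Rt$. From now on we let $L\to\infty$ along a sequence on which $T_L$ increases.

Let $U_L$ be the number of points $(x,t)$ with $1\le t\le T_L$ and $\|x\|>L-R$ that are occupied by $X^L$. Put $H_L=U_L+|X^L_{T_L}|$. Let $\mathcal G_L$ be generated by $[\Lambda_m]$ and the edges inside the box $\Lambda_L\times[0,T_L]$. At most $NH_L$ edges leave this box from points occupied by $X^L$. If they are all closed, then $X^\infty$ agrees with $X^L$ up to time $T_L$ and is empty at time $T_L+1$. By finite energy,
\[
\P(X^\infty\text{ dies out}\mid\mathcal G_L)\ge\kappa^{NH_L}.
\]
By L\'evy's $0$--$1$ law, $H_L\to\infty$ a.s.\ on the event that $X^\infty$ survives. Thus $\E e^{-H_L/K}<2\delta$ for large $L$. Proposition~\ref{prop:comp}(c) and the definition of $T=T_L$ now give
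\[
\E e^{-U_L/K}\le\frac{\E e^{-H_L/K}}{a_L(T)}<\sqrt{2\delta},\qquad\quad a_L(t)\le\sqrt{2\delta}\quad\text{for }t_0\le t<T .
\]
The $2^d$ sets $O_\sigma$ cover $\Lambda_L$, and the $d2^d$ sets $F_{\sigma,i}$ cover $\Lambda_L\setminus\Lambda_{L-R}$. By symmetry and Proposition~\ref{prop:comp}(c), the left side of \eqref{eq:top} raised to the power $2^d$ is at most $a_L(t)$. In the same way, the left side of \eqref{eq:side} raised to the power $d2^d$ is at most $\E e^{-U_L/K}$. Both inequalities follow from the choice of $\delta$. The conditions on $L$ and $T$ hold when $L$ is large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}

Fix a small $\eps>0$ and the constants from Lemma~\ref{lem:finite}. The left sides of \eqref{eq:top} and \eqref{eq:side} are continuous in $\mu$. So both inequalities hold in a neighbourhood of $\mu_0$, and we let $\mu$ be any point of it.

Consider the process killed outside a set $D\supseteq x+\Lambda_{L+m}$, started from \emph{any} configuration with a seed centred at $x$. By Proposition~\ref{prop:comp}(a) and (b), it satisfies \eqref{eq:top} and \eqref{eq:side} with the sets translated by $x$. By Markov's inequality, each of the corresponding numbers of particles is at least $K$ with probability at least $1-e\eps$. Lemma~\ref{lem:seed} then shows that each of the following moves succeeds with probability at least $1-4\eps$.
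\begin{itemize}
\item \emph{Side move.} Given $\sigma$ and $i$, a seed centred in $x+F_{\sigma,i}$ appears within time $T+m$. The move ends when this first happens.
\item \emph{Waiting move.} Given $\sigma$ and a duration $s\in[t_0+m,T-1]$, there is a seed centred in $x+O_\sigma$ at time $s$.
\end{itemize}
Put $T_\star=(6d+2)T$ and $D_z=Lz+\Lambda_{7L}$.

\begin{lemma}\label{lem:steer}
If $z$ is populated in $\xi$ and $\|z'-z\|\le2$, then
\[
\E\exp\Big(-\frac1K\big|X^{\xi,D_z}_{T_\star}\cap Q_{z'}\big|\Big)\le80d\eps .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:seed}, with probability at least $1-\eps$ there is a seed centred in $Q_z$ at time $m$. Its centre $x$ is within distance $3L$ of $w=Lz'$. We now perform a sequence of moves, using the strong Markov property, and always choose $\sigma$ to point from the current centre towards $w$. A move changes each distance $|x_j-w_j|$ to a value at most $\max\{|x_j-w_j|,L\}$. So all centres stay within distance $3L$ of $w$, and $x+\Lambda_{L+m}\subseteq D_z$ throughout.

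As long as $|x_i-w_i|>L$ for some $i$, we make a side move in direction $i$. This reduces $|x_i-w_i|$ by more than $L-R\ge2L/3$. After at most $3d$ side moves, the centre is in $Q_{z'}$. The elapsed time is at most $m+3d(T+m)\le(6d+1)T$.

The time $\tau$ that remains until $T_\star$ lies in $[T,T_\star]$. Split it into $\lceil\tau/(T-1)\rceil\le12d+4$ integer parts that are as equal as possible. Each part lies in $[t_0+m,T-1]$. For every part except the last, we make a waiting move, which keeps the centre in $Q_{z'}$. For the last part we apply \eqref{eq:top} directly, noting that $x+O_\sigma\subseteq Q_{z'}$. There are at most $15d+5\le20d$ stages, and each contributes at most $4\eps$ to the expectation.
\end{proof}

Next let $z_1,\dots,z_k$ be populated in $\xi$, at mutual distance at least $16$, and let $\|z_i'-z_i\|\le2$. The sets $D_{z_i}$ are at mutual distance more than $2R$. So the process killed outside their union consists, from time $1$ on, of the independent processes $X^{\xi,D_{z_i}}$. By Markov's inequality, Proposition~\ref{prop:comp}(a) and Lemma~\ref{lem:steer},
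\begin{equation}\label{eq:joint}
\P\big(\text{no }z_i'\text{ is populated in }X^\xi_{T_\star}\big)\le e^k\,\E\exp\Big(-\frac1K\sum_i\big|X^\xi_{T_\star}\cap Q_{z_i'}\big|\Big)\le(80ed\eps)^k .
\end{equation}

For $j\ge1$, call $(z,j)$ \emph{bad} if $z$ is not populated at time $jT_\star$, although some block within distance $2$ of $z$ is populated at time $(j-1)T_\star$. Any finite set $\Delta$ of pairs $(z,j)$ has a subset of size at least $20^{-d}|\Delta|$ in which all the $z$ are congruent modulo $20$. Apply \eqref{eq:joint} to this subset, one time level after another. For $80ed\eps<1$ we obtain
\begin{equation}\label{eq:peierls}
\P(\text{all points of }\Delta\text{ are bad})\le\beta^{|\Delta|},\qquad\beta=(80ed\eps)^{20^{-d}}.
\end{equation}
This bound is all that the usual contour argument needs. We prove the following version in Section~\ref{ss:contour}.

\begin{lemma}\label{lem:contour}
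Assume \eqref{eq:peierls}. If $z_0$ is populated at time $0$ and $k\ge\max\{1,\|z-z_0\|\}$, then the probability that $z$ is not populated at time $2kT_\star$ is at most $\sum_{\ell\ge1}2\ell\,3^\ell\beta^{\ell/4}$.
\end{lemma}

Choosing $\eps$ so small that this sum is at most $\eps_0$ completes the proof of Proposition~\ref{prop:block}. \qed

\section{Continuity and complete convergence}\label{sec:cc}

\subsection{Consequences of the block construction}

Let $\xi$ be finite, or let $\xi$ be arbitrary and $X=\eta$. For given $K\le L$, let $\mathcal O_t$ be the event that some block is populated in $X^\xi_t$. We claim that
\begin{equation}\label{eq:someblock}
\lim_{t\to\infty}\P\big(\{X^\xi_t\ne\emptyset\}\setminus\mathcal O_t\big)=0 .
\end{equation}
Indeed, by \eqref{eq:growth}, $\P(0<|X^\xi_{t-2L}|<K')\to0$ for every $K'$. If there are at least $K'=K(2L,\eps)$ particles at time $t-2L$, then by Lemma~\ref{lem:seed} some cube $x+\Lambda_{2L}$ is fully occupied at time $t$ with probability at least $1-\eps$. Such a cube contains a block, which is then populated.

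\begin{proposition}\label{prop:cont}
The functions $\vartheta$ and $\hat\vartheta$ are continuous on $(0,2]$, and they vanish on the same set.
\end{proposition}

\begin{proof}
Each of them is a decreasing limit of continuous functions, and is thus upper semicontinuous. Lower semicontinuity needs a proof only at a point $\mu_0$ where the survival probability $s$ of $X^0$ is positive. Let $\eps_0\in(0,s)$, and take the blocks from Proposition~\ref{prop:block}. By \eqref{eq:someblock}, there is $t$ such that $\P(\mathcal O_t)>s-\eps_0$ at $\mu_0$. This persists for $\mu$ near $\mu_0$. For such $\mu$, Proposition~\ref{prop:block} with $z=z_0$ and $k\to\infty$ shows that the conditional probability of survival given $\mathcal O_t$ is at least $1-\eps_0$. So the survival probability near $\mu_0$ is at least $(s-\eps_0)(1-\eps_0)$, which proves continuity.

Now suppose that $X$ survives with positive probability, and let $X'$ be the other process. Proposition~\ref{prop:block} with $\eps_0=1/2$ and $\xi=Q_0$ gives $\E|X^\xi_{2kT_\star}\cap Q_0|\ge K/2$ for all $k\ge1$. By \eqref{eq:dual}, $\P(y\in X^\xi_n)$ is at most the probability that $X'$, started from $\{y\}$, is non-empty at time $n$. Hence $X'$ survives from a single site with probability at least $K/(2|Q_0|)$.
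\end{proof}

The next lemma shows that, on survival, a large test set eventually sees many particles, whatever its shape.

\begin{lemma}\label{lem:test}
Suppose that $\vartheta(\mu)>0$, and fix $\xi$. For every $\eps_0>0$ there is $j$ such that every finite set $Y$ with $|Y|\ge j$ satisfies
\[
\limsup_{n\to\infty}\E\Big[\ind_{\{\eta_n^\xi\ne\emptyset\}}\prod_{y\in Y}g_y(\eta^\xi_n)\Big]\le3\eps_0 .
\]
\end{lemma}

\begin{proof}
Take the blocks from Proposition~\ref{prop:block}. We first show that for every $z$,
\begin{equation}\label{eq:onepoint}
\limsup_{n\to\infty}\P\big(\eta^\xi_n\ne\emptyset,\ z\text{ is not populated in }\eta^\xi_n\big)\le\eps_0 .
\end{equation}
Fix $t_1$. Given $n$, choose $t\in[t_1,t_1+2T_\star)$ with $t\equiv n$ modulo $2T_\star$. On $\mathcal O_t$, the nearest populated block is at a finite distance from $z$. By Proposition~\ref{prop:block}, the left side of \eqref{eq:onepoint} is therefore at most
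\[
\eps_0+\sup_{t\ge t_1}\P(\{\eta^\xi_t\ne\emptyset\}\setminus\mathcal O_t).
\]
Let $t_1\to\infty$ and use \eqref{eq:someblock}.

Now let $k\in\N$. If $j$ is large enough depending on $k$ and $L$, then $Y$ contains points $y_1,\dots,y_k$ at mutual distance more than $8L+2R$. Choose $z_i$ with $y_i\in Q_{z_i}$. By \eqref{eq:onepoint} and Markov's inequality, the probability that $\eta^\xi_{n-2L}$ is non-empty while fewer than $k/2$ of the $z_i$ are populated in it is at most $2\eps_0+o(1)$.

In each $Q_{z_i}$ that is populated at time $n-2L$, pick a particle $x_i$. Given the past, the events $E^{2L}_{x_i,n-2L}$ are independent and have probability $\alpha_{2L}$. On the $i$th of these events $y_i\in\eta_n^\xi$, so that $g_{y_i}(\eta_n^\xi)\le1-2/(e^2N)$ by \eqref{eq:flower}. Since $0\le g\le1$, the upper limit in the lemma is at most
\[
2\eps_0+\Big(1-\frac{2\alpha_{2L}}{e^2N}\Big)^{k/2}.
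\]
This is at most $3\eps_0$ when $k$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cc}}

Let $A$ be finite, and let $\hat\eta^A$ be independent of $\eta^\xi$. By \eqref{eq:dual} and \eqref{eq:f},
\[
\E\chi_A(\eta^\xi_{n+k+1})=\E\prod_{y\in\hat\eta^A_k}g_y(\eta^\xi_n).
\]
The product equals one if either configuration is empty. Hence
\[
\E\chi_A(\eta^\xi_{n+k+1})=1-\P(\eta_n^\xi\ne\emptyset)\,\P(\hat\eta^A_k\ne\emptyset)+\E\Big[\ind_{\{\eta^\xi_n\ne\emptyset,\ \hat\eta_k^A\ne\emptyset\}}\prod_{y\in\hat\eta^A_k}g_y(\eta^\xi_n)\Big].
\]
The last term is non-negative. We claim that it vanishes when first $n\to\infty$ and then $k\to\infty$. If $\vartheta(\mu)=0$, this holds because $\hat\eta^A$ dies out, by Proposition~\ref{prop:cont}. If $\vartheta(\mu)>0$, Lemma~\ref{lem:test} bounds its upper limit in $n$ by $3\eps_0+\P(0<|\hat\eta^A_k|<j)$, and the claim follows from \eqref{eq:growth}. Therefore
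\[
\lim_{n\to\infty}\E\chi_A(\eta^\xi_n)=1-\P_\xi(\cS)\,\hat\vartheta_A(\mu).
\]

The $\chi_A$ span the local functions. Taking $\xi=\Z^d$, for which $\P_\xi(\cS)=1$, we obtain a translation invariant limit $\nu$ satisfying \eqref{eq:nu}. It is stationary because the process is Feller. For general $\xi$ the last display is \eqref{eq:cc}. The density of $\nu$ is $\hat\vartheta/2$, which is continuous by Proposition~\ref{prop:cont}. If $\vartheta(\mu)=0$, then all $\hat\vartheta_A$ vanish and $\nu=\delta_\emptyset$.

Suppose that $\vartheta(\mu)>0$, so that $\hat\vartheta(\mu)>0$. By stationarity,
\[
1-\hat\vartheta_A=\int\prod_{y\in A}g_y\,d\nu\ge\nu(\{\emptyset\}).
\]
The infimum of the left side over $A$ is zero by Lemma~\ref{lem:bigseed}, so $\nu(\{\emptyset\})=0$. Finally, \eqref{eq:cc} shows that from any $\xi$ a given site is occupied infinitely often with probability at least $\P_\xi(\cS)\hat\vartheta/2$. Applying this with $\xi=\eta_n$ and using L\'evy's $0$--$1$ law, we see that this happens a.s.\ on $\cS$. \qed

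\subsection{Proof of Theorem~\ref{thm:sharp}(b) and Corollary~\ref{cor:large}}

Continuity of $\vartheta$ is contained in Proposition~\ref{prop:cont}. Together with monotonicity it gives $\vartheta(\mu_c)=0$. Part (b) then follows from \eqref{eq:submult}, from linearity and from Theorem~\ref{thm:cc}. This completes the proof of Theorem~\ref{thm:sharp}.

For the corollary we use the following result from \cite[Lemma~2.1 and Section~3]{BCCGO}. Let $\varphi_\mu(w)=\mu we^{-\mu w}$ and $\psi(w)=\tilde a\min\{w,b\}$, where $\tilde a>1$ and $b\in(0,1)$. If $\psi\le\varphi_\mu$ on $[0,1]$, then the BARW dominates the attractive automaton whose occupation probability is $\psi$ of the local density. That automaton survives from a single particle with positive probability for all $R\ge R_0(\psi,d)$.

With $\tilde a=5/4$ and $b=b(\bar\mu)$ small, the inequality $\psi\le\varphi_\mu$ holds for all $\mu\in[3/2,\bar\mu]$. So for large $R$ we have $\vartheta>0$ on $[3/2,\bar\mu]$. Since $3/2<\mu_*$, Theorem~\ref{thm:sharp} gives the first claim. The same result applied to a fixed $\mu\in(1,3/2)$ shows that $\mu_c<\mu$ for large $R$, which gives the second. \qed

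\section{Auxiliary results}

\subsection{Proof of Lemma~\ref{lem:deriv}}\label{ss:deriv}

The key point is that $g_z$ remains positive definite when one site is forced to be occupied. For $x\in B(z)$, \eqref{eq:fourier} gives
\[
g_z(\xi\cup\{x\})=\sum_{S\subseteq B(z)\setminus\{x\}}\big(c_{|S|}-c_{|S|+1}\big)\chi_S(\xi).
\]
The coefficient $c_0-c_1$ is an average of the left side, and is thus positive. The condition $\mu\le\mu_*$ is equivalent to $r\le1/(N+2)$. It implies $1-Nr\ge2r$ and $r\le1/5$. So for $1\le j<N$,
\[
\frac{c_{j+1}}{c_j}=\frac r{1-r}\Big(1+\frac1{j-Nr}\Big)\le\frac{r+1/2}{1-r}\le1 .
\]
Hence $\xi\mapsto g_z(\xi\cup\{x\})$ is a positive multiple of a function in $\cC$. This is trivially true for $x\notin B(z)$ as well.

Put $k(\xi)=|\xi\cap B(y)|$. For $x\in B(y)$, define
\[
W_x(\xi)=q^{k(\xi\cup\{x\})}\,W(\xi\cup\{x\}).
\]
By the above, $W_x$ is a positive multiple of a function in $\cC$. Since $f_y(\xi)=\frac\mu N\sum_{x\in B(y)}\xi(x)q^{k(\xi)}$, we have
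\[
\E_p[f_yW]=\frac\mu N\sum_{x\in B(y)}p_x\E_p[W_x],\qquad
\E_p[kf_yW]=\frac\mu N\sum_{x\in B(y)}p_x\E_p\Big[\Big(1+\sum_{z\in B(y)\setminus\{x\}}\xi(z)\Big)W_x\Big].
\]
By Lemma~\ref{lem:basic}(a), $\E_p[\xi(z)W_x]\le e^{-1}\E_p[W_x]$. Therefore
\[
\E_p[kf_yW]\le\Big(1+\frac{N-1}e\Big)\E_p[f_yW].
\]
Using $\log(1+u)\le u/\sqrt{1+u}$, we get
\[
\frac\mu N\Big(1+\frac{N-1}e\Big)\le\frac2e\cdot\frac{N+e-1}{\sqrt{N(N+2)}}\le\frac9{10},
\]
because the middle expression decreases in $N$ and is below $0.9$ at $N=3$. The lemma now follows from \eqref{eq:df} and $\mu\le2$. \qed

\subsection{Proof of Lemma~\ref{lem:onestep}}\label{ss:dualgriffiths}

It remains to treat $\hat P$. A Poisson variable is at most one with probability at most one, so $q^b\le1-f(b)$. Thus
\[
f(a+b)=f(a)q^b+f(b)q^a\le f(a)+f(b)-2f(a)f(b),
\]
which is equivalent to
\begin{equation}\label{eq:gsuper}
g(a+b)\ge g(a)g(b).
\end{equation}

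By bilinearity we may assume that $G$ and $G'$ are products. They are then represented by independent sets $Y$ and $Y'$ with independent coordinates, of densities $p,p'\le1/2$. Fix a finite $\xi$ and put $W(Y)=\prod_{x\in\xi}g_x(Y)$. By \eqref{eq:P} and \eqref{eq:gsuper},
\[
\hat P(GG')(\xi)=\E\,W(Y\triangle Y')\ge\E\big[W(Y\setminus Y')\,W(Y'\setminus Y)\big].
\]
The function $W$ is a mixture of characters $\chi_A$ with $A$ finite. For finite $A$ and $A'$, the expectation $\E[\chi_A(Y\setminus Y')\chi_{A'}(Y'\setminus Y)]$ is a product over sites $x$. The factor at $x\in A\cup A'$ equals
\[
\begin{cases}
1-2p_x(1-p_x')&\text{if }x\in A\setminus A',\\
1-2p'_x(1-p_x)&\text{if }x\in A'\setminus A,\\
(1-2p_x)(1-2p_x')&\text{if }x\in A\cap A'.
\end{cases}
\]
So this expectation is at least $\E\chi_A(Y)\,\E\chi_{A'}(Y')$. Averaging over $A$ and $A'$ gives
\[
\hat P(GG')(\xi)\ge\E W(Y)\,\E W(Y')=\hat PG(\xi)\,\hat PG'(\xi).\qed
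\]

\subsection{Proof of Lemma~\ref{lem:contour}}\label{ss:contour}

We adapt the classical contour argument, see \cite{Dur84}. Choose $\pi(0)=z_0,\pi(1),\dots,\pi(2k)=z$ in $\Z^d$ with steps of norm at most one. Let $e_1$ be the first unit vector. Map $(u,v)\in\{0,\dots,k\}^2$ injectively to
\[
\big(\pi(u+v)+(u-v)e_1,\;u+v\big).
\]
Colour $(u,v)$ black if this block is populated at time $(u+v)T_\star$, and white otherwise. Then $(0,0)$ is black, and we must bound the probability that $(k,k)$ is white. A white site with a black neighbour to its left or below it is mapped to a bad point.

Suppose that $(k,k)$ is white. Remove the nearest-neighbour black cluster of $(0,0)$ from the square, and consider the component of $(k,k)$ in what remains. Its boundary inside the square is a self-avoiding path in the planar dual lattice. This path enters through the left or top side and leaves through the bottom or right side. It has black sites on its right and white sites on its left.

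Let $\ell$ be the length of the path. The difference between the first and the second coordinate is negative at the start of the path and positive at its end. It increases by one at each step to the right or down, and decreases by one at each other step. So at least $\ell/2$ steps go right or down. Each such step has on its left a white site that is mapped to a bad point, and each site serves at most two such steps. Thus the path determines at least $\ell/4$ bad points.

At the start of the path, the difference of the coordinates is at most $\ell$ in absolute value. This leaves at most $2\ell$ starting points, and there are at most $3^\ell$ paths from each. The lemma follows from \eqref{eq:peierls} and a union bound. \qed

\section{Open questions}

\begin{itemize}
\item Is the transition back to extinction at large $\mu$ also sharp? Together with survival at all intermediate values, this would show that the survival region is an interval, as asked in \cite{BCCGO}. By Remark~\ref{rem:limits}, a different method seems necessary.
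\item Does complete convergence hold for every range $R$ when $2<\mu<e^2$? In this regime it is known only for large $R$.
\item Is there a version of Proposition~\ref{prop:comp} for cancellative systems in continuous time? There a site keeps its state with probability close to one over a short time, so the bound $f<1/2$ fails. Such a version could lead to uniqueness of the critical value for the model of \cite{BDD}.
\end{itemize}

\end{document}
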